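\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{The consistency strength of Haydon's problem and of the fragmentability of Stegall spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Todorcevic's positive solution to Haydon's problem cannot be obtained from less than a Woodin cardinal. If there is no inner model with a Woodin cardinal, then there is a universally meager metric space that is not $\sigma$-discrete, and there is a Banach space whose dual belongs to Stegall's class but is not weak$^*$ fragmentable. For spaces smaller than the least measurable cardinal, the nonexistence of either kind of example is equiconsistent with one Woodin cardinal.
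\end{abstract}

\maketitle

\section{Introduction}

A topological space $X$ is called \emph{universally meager} if every continuous map from a nonempty Baire space into $X$ is constant on some nonempty open set (Todorcevic \cite{Tod}). A metrizable space that is \emph{$\sigma$-discrete}, meaning a countable union of discrete subspaces, is universally meager. Haydon \cite{Hay} asked whether the converse holds. Todorcevic \cite{Tod} proved that it does if there is a strongly compact cardinal; see Raghavan and Todorcevic \cite{RagTod} for an account of the problem. In the other direction, an uncountable coanalytic set with no perfect subset is a counterexample (Namioka and Pol \cite{NamPol}).

A related problem comes from the differentiability of convex functions. A space $X$ is \emph{fragmentable} if there is a metric on the set $X$ such that every nonempty subset of $X$ has nonempty relatively open subsets of arbitrarily small diameter. A Tychonoff space $X$ is \emph{Stegall} if every minimal usco map from a Baire space into $X$ is single-valued on a comeager set. (Usco maps are reviewed in Section \ref{sec:top}.) Dual Banach spaces will always carry the weak$^*$ topology. Fragmentable Tychonoff spaces are Stegall, and a Banach space with Stegall dual is weak Asplund (see Fabian \cite{Fab}).

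From an uncountable universally meager set of reals, Kalenda \cite{Kal} constructed a Stegall compact space that is not fragmentable. Kenderov, Moors, and Sciffer \cite{KMS} then obtained a dual Banach space with the same properties. Further consistent examples are due to Kalenda and Kunen \cite{KalKun}, and Popov \cite{Pop} raises the question of which models of set theory contain such spaces.

The examples just mentioned are built from sets of reals, and little strength is needed to rule them out. A set of reals is universally meager exactly when it is universally Baire and has no perfect subset (Remark \ref{rem:reals}). By Schindler and Wilson \cite[Theorem 1.2]{SchWil}, the countability of all such sets is equiconsistent with a virtually Shelah cardinal, which is compatible with $V=L$. This is the best lower bound that we know of in the literature for either problem.

In this article we show that for nonseparable spaces the strength is much greater. We call a cardinal \emph{non-measurable} if no measurable cardinal is less than or equal to it.

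\begin{thm}\label{thm:main}
Over ZFC, the four statements below have the same consistency strength.
\begin{enumerate}
\item\label{m:woodin} There is a Woodin cardinal.
\item\label{m:haydon} Every universally meager metrizable space of non-measurable cardinality is $\sigma$-discrete.
\item\label{m:compact} Every Stegall compact space of non-measurable cardinality is fragmentable.
\item\label{m:banach} For every Banach space $E$ of non-measurable cardinality, if $E^*$ is Stegall then $E^*$ is fragmentable.
\end{enumerate}
This remains true if statement \ref{m:haydon} is restricted to spaces of weight at most $\aleph_\omega$, and statements \ref{m:compact} and \ref{m:banach} to spaces $X$ and $E$ of weight at most $\aleph_{\omega+1}$.
\end{thm}

Statement \ref{m:woodin} implies the other three outright. The proof of this uses Todorcevic's method of producing Baire spaces from the stationary tower \cite{Tod}. We claim no novelty for that direction, and we include it to verify that one Woodin cardinal suffices in each case. The new direction is the lower bound, which comes from the following result. In it, $\mu^\omega$ is the countable power of the discrete space $\mu$.

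\begin{thm}\label{thm:examples}
Assume that there is no inner model with a Woodin cardinal, and let $\mu$ be a singular cardinal of cofinality $\omega$.
\begin{enumerate}
\item\label{e:set} The space $\mu^\omega$ has a universally meager subspace of cardinality $\mu^+$. This subspace is not $\sigma$-discrete.
\item\label{e:line} There is a linearly ordered compact space $X$ of weight $\mu^+$ such that $X$ and $C(X)^*$ are Stegall and neither is fragmentable.
\end{enumerate}
\end{thm}

The points of our subspace are the theories of the levels of the core model $K$ that project to $\mu$. The prototype is the set of master codes of $L$, familiar from the theory of thin coanalytic sets (see Kechris \cite{Kec}). Barrera, Dimonte, and M\"uller \cite{BDM} have used small core models in a similar way to study the perfect set property at singular cardinals. We must deal with Baire spaces of arbitrary size, so we must recognize the levels of $K$ after arbitrary forcing, which may collapse $\mu$. We do this using phalanx iterability.

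Section \ref{sec:top} contains the topological part of the argument, including an extension of Kalenda's construction to $\mu^\omega$. Section \ref{sec:K} collects what we need from core model theory. Theorem \ref{thm:examples} is proved in Section \ref{sec:examples} and Theorem \ref{thm:main} in Section \ref{sec:main}. Theorem \ref{thm:examples} also gives a lower bound for the statements with no restriction on cardinality, but we do not determine their exact strength (Question \ref{q:global}).

\section{Universally meager spaces and Stegall spaces}\label{sec:top}

An \emph{usco map} $\Phi$ from $Z$ into $X$ assigns a nonempty compact set $\Phi(z)\subset X$ to each $z\in Z$, in such a way that $\{z:\Phi(z)\subset U\}$ is open for every open $U\subset X$. It is \emph{minimal} if its graph does not properly contain the graph of another usco map on $Z$. The following facts about Tychonoff spaces can be found in Fabian \cite[Chapters 3 and 5]{Fab}.

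\begin{lem}\label{lem:standard}\leavevmode
\begin{enumerate}
\item\label{s:min} An usco map $\Phi$ is minimal if and only if, whenever $O\subset Z$ and $U\subset X$ are open and $\Phi(z)$ meets $U$ for some $z\in O$, there is a nonempty open $O'\subset O$ such that $\Phi(z)\subset U$ for all $z\in O'$. In particular, the composition of a minimal usco map with a continuous map is minimal.
\item\label{s:closure} The class of Stegall spaces contains all fragmentable spaces. It is closed under subspaces, countable products, perfect images, and countable unions of closed subspaces.
\item\label{s:union} A countable union of closed fragmentable subspaces is fragmentable.
\end{enumerate}
\end{lem}

We will use the Baire property of a space through the next lemma, a standard consequence of the method of the Banach--Mazur game.

\begin{lem}\label{lem:hull}
Let $Z$ be a nonempty Baire space and let $\PP$ be the poset of its nonempty open subsets. Let $\theta$ be a limit ordinal with $\PP\in V_\theta$, and let $a\in V_\theta$. Then there are a countable $N\prec V_\theta$ with $\PP,a\in N$ and a point $z\in Z$ such that the filter $\{p\in\PP\cap N:z\in p\}$ meets every dense subset of $\PP$ in $N$.
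\end{lem}

\begin{proof}
We construct maximal antichains $\mathcal A_n\subset\PP$, each refining the one before. For each $p\in\mathcal A_n$ we also choose a countable $N_{n,p}\prec V_\theta$ and an enumeration of the dense subsets of $\PP$ that belong to it. Start with $\mathcal A_0=\{Z\}$ and any model containing $\PP$ and $a$.

Given $p\in\mathcal A_n$, consider the $n+1$ models attached to $p$ and its predecessors, and the first $n$ dense sets of each. Take a maximal antichain below $p$ consisting of sets $q$ that lie below some member of each of these finitely many dense sets. Put each such $q$ into $\mathcal A_{n+1}$, and let $N_{n+1,q}$ contain those members and all elements of $N_{n,p}$.

Each $\bigcup\mathcal A_n$ is dense and open, so some $z$ belongs to all of these sets. Let $p_n$ be the member of $\mathcal A_n$ containing $z$. Then $z$ and $N=\bigcup_nN_{n,p_n}$ are as required.
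\end{proof}

\begin{rem}\label{rem:reals}
Let $A\subset\omega^\omega$ be universally Baire with no perfect subset. A nowhere constant continuous map $f:Z\to A$ on a Baire space defines a $\PP$-name for a new real. By Schindler and Wilson \cite[Lemma 4.1]{SchWil}, this real is forced into the projection of a tree for the complement of $A$. Lemma \ref{lem:hull} then puts some $f(z)$ into that projection, which is absurd. So $A$ is universally meager.

Conversely, a universally meager set $A\subset\omega^\omega$ contains no Cantor set. Its preimage under any continuous map $h$ into $\omega^\omega$ is meager outside the open set where $h$ is locally constant, and is open inside that set. So $A$ is universally Baire.
\end{rem}

The case $\mu=\omega$ of the following proposition is due to Kalenda \cite{Kal} and to Kenderov, Moors, and Sciffer \cite{KMS}.

\begin{prop}\label{prop:line}
Let $\mu$ be an infinite cardinal and let $A\subset\mu^\omega$ be universally meager with $|A|>\mu$. Then there is a linearly ordered compact space $X$ of weight $|A|$ such that $X$ and $C(X)^*$ are Stegall and neither is fragmentable.
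\end{prop}

\begin{proof}
After discarding at most $\mu$ points, we may assume that no member of $A$ is eventually zero. Order $\mu^\omega$ and each $\mu^n$ lexicographically. For $s\in\mu^n$ and $a\in A$, let
\[
[s]=\{x\in\mu^\omega:x\res n=s\},\qquad I_s=\{x\in\mu^\omega:x\res n<s\},\qquad I_a=\{x\in\mu^\omega:x<a\}.
\]
The sets $I_s$ and $I_a$ form a chain under inclusion. Let $X$ be the Stone space of the algebra that they generate, and identify the members of this algebra with clopen subsets of $X$. Then $X$ is a linearly ordered compact space of weight $|A|$. A Radon probability measure on $X$ is determined by its values on the chain. For nonempty $s$ we have $[s]=I_{s'}\setminus I_s$, where $s'$ is obtained by adding $1$ to the last entry of $s$, so $[s]$ belongs to the algebra.

\emph{First we show that $X$ is not fragmentable.} For $a\in A$, the sequences
\[
\langle [a\res n]\cap I_a:n<\omega\rangle\quad\text{and}\quad\langle [a\res n]\setminus I_a:n<\omega\rangle
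\]
are decreasing sequences of nonempty sets. Each of them decides every generator of the algebra, so they are neighborhood bases at two distinct points $a^-$ and $a^+$ of $X$.

Let $\rho$ be any metric on the set $X$. Choose $\varepsilon>0$ such that $A'=\{a\in A:\rho(a^-,a^+)>\varepsilon\}$ has cardinality greater than $\mu$. Let $B_0$ be the set of $a\in A'$ such that $|A'\cap[a\res n]|>\mu$ for all $n$. Obtain $B$ from $B_0$ by removing every point that is the least or greatest element of some $B_0\cap[s]$. Then $|A'\setminus B|\le\mu$.

If $a\in B$ and $n<\omega$, then $[a\res n]$ contains points of $B_0$ on both sides of $a$. Every set $[s]$ that meets $B_0$ also meets $B$, so $[a\res n]$ contains points of $B$ on both sides of $a$. Therefore every neighborhood of $a^-$ or $a^+$ contains both $b^-$ and $b^+$ for some $b\in B$. It follows that every nonempty relatively open subset of $\{a^-,a^+:a\in B\}$ has diameter greater than $\varepsilon$, so $\rho$ does not fragment $X$.

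\emph{Next we show that the space $\Prob(X)$ of Radon probability measures is Stegall.} Let $\Phi$ be a minimal usco map from a Baire space $Z$ into $\Prob(X)$. For each $n$ the chain $\{I_s:s\in\mu^n\}$ is well-ordered, so the algebra that it generates has a scattered Stone space $X_n$. Thus $C(X_n)$ is Asplund, and $\Prob(X_n)$ is fragmented by the norm (Namioka and Phelps \cite{NamPhe}). Apply Lemma \ref{lem:standard} to the restriction maps $\Prob(X)\to\Prob(X_n)$. We obtain a comeager set $R\subset Z$ such that for $z\in R$, all measures in $\Phi(z)$ agree on all sets $I_s$. Write $m_z(s)$ for their common value on $[s]$. By upper semicontinuity, $z\mapsto m_z(s)$ is continuous on $R$.

Suppose that the set $Y$ of $z\in R$ for which $\Phi(z)$ is not a singleton is nonmeager. For $z\in Y$, choose $a_z\in A$ such that two measures in $\Phi(z)$ disagree on $I_{a_z}$. For every $n$ we have
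\[
I_{a_z\res n}\subset I_{a_z}\subset I_{a_z\res n}\cup[a_z\res n],
\]
so the size of this disagreement is a positive lower bound for the numbers $m_z(a_z\res n)$. Hence there are a rational $r>0$ and a $k<\omega$ such that
\begin{equation}\label{eq:atom}
r<m_z(a_z\res n)<2r\quad\text{for all }n\ge k.
\end{equation}
Passing to a nonmeager subset of $Y$, we may assume that $r$ and $k$ do not depend on $z$.

The set $F(z)=\{s\in\mu^k:m_z(s)>r\}$ is finite and contains $a_z\res k$. Shrinking $Y$ again, we may assume that both $|F(z)|$ and the position of $a_z\res k$ in $F(z)$ are independent of $z$. For $z_0\in Y$ and all $z\in Y$ near $z_0$ we have $F(z)\supset F(z_0)$ by continuity. Hence $F(z)=F(z_0)$ and $a_z\res k=a_{z_0}\res k$.

Now fix $n\ge k$. For $z\in Y$ near $z_0$ we also have $m_z(a_{z_0}\res n)>r$. By \eqref{eq:atom}, the subsets $[a_{z_0}\res n]$ and $[a_z\res n]$ of $[a_z\res k]$ cannot be disjoint, so $a_z\res n=a_{z_0}\res n$. This shows that $z\mapsto a_z$ is continuous on $Y$.

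By the Banach category theorem, there is a nonempty open $O\subset Z$ such that $Y$ is nonmeager in every nonempty open subset of $O$. Then $Y\cap O$ is a Baire space. Because $A$ is universally meager, $a_z$ has a constant value $a$ on a nonmeager subset of $Y$. The minimal usco map $z\mapsto\{\nu(I_a):\nu\in\Phi(z)\}$ into $\mathbb R$ fails to be single-valued at every point of this subset. This is impossible, because $\mathbb R$ is Stegall.

Finally, the unit ball of $C(X)^*$ is the image of the compact space
\[
\Prob(X)^2\times\{(u,v)\in[0,1]^2:u+v\le1\}
\]
under the map $(\nu,\nu',u,v)\mapsto u\nu-v\nu'$. By Lemma \ref{lem:standard}\eqref{s:closure}, the ball is Stegall, and so is $C(X)^*$. Since $X$ embeds into $C(X)^*$, it follows that $X$ is Stegall and that $C(X)^*$ is not fragmentable.
\end{proof}

\section{Iterability and the core model}\label{sec:K}

For premice and iteration trees we follow Steel \cite{Outline}. We write $W|\gamma$ for the level of $W$ with index $\gamma$. Unless a bound is given, \emph{iterable} means iterable for normal trees of arbitrary set length.

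Suppose that premice $W$ and $P$ agree below a common cardinal $\mu$. A tree on the \emph{phalanx} $(W,P,\mu)$ is formed like a normal tree on $P$ using extenders with index above $\mu$, except that extenders with critical point below $\mu$ are applied to $W$.

We quote the following results from the theory of the core model, due to Steel \cite{CMIP} in the presence of a measurable cardinal and to Jensen and Steel \cite{JenSte} in ZFC.

\begin{thm}\label{thm:K}
Assume that there is no inner model with a Woodin cardinal, and let $K$ be the core model.
\begin{enumerate}
\item\label{k:abs} No set-generic extension has an inner model with a Woodin cardinal.
\item\label{k:cov} $K$ is a proper class premouse satisfying ZFC and GCH, and $(\mu^+)^K=\mu^+$ for every singular cardinal $\mu$.
\item\label{k:ind} Let $\mu$ be an uncountable cardinal and let $\PP$ be a poset. There is an iterable passive premouse $W\models\mathrm{ZFC}^-$, with a largest cardinal and no Woodin cardinals, such that $W|\mu^+=K|\mu^+$ and $\PP$ forces the following. If $P$ is a sound premouse with $P|\mu=W|\mu$ and $\rho_\omega(P)=\mu$, and $(W,P,\mu)$ is iterable, then $P$ is an initial segment of $W$.
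\end{enumerate}
\end{thm}

Item \ref{k:ind} is the successor step in the inductive definition of $K$ (see \cite[\S6]{CMIP} and \cite{JenSte}). The premouse $W$ is a soundness witness for $K|\mu^+$ whose height is the successor of a large singular strong limit cardinal. It is chosen so that $\PP$ is small relative to its thick sets, and it therefore remains a soundness witness in the extension, as in the proof that $K$ is generically absolute. The phalanx cannot be dispensed with: once $\mu$ is collapsed, iterability of $P$ alone does not make $P$ a level of $K$ (see the discussion of Lemma 3.5 in Gitik, Schindler, and Shelah \cite{GSS}).

Call a premouse \emph{small} if none of its active initial segments satisfies ``there is a Woodin cardinal.'' Smallness passes to iterates and to elementary substructures. If there is no inner model with a Woodin cardinal, then every iterable premouse is small, because the top extender of a counterexample could be iterated out of the universe.

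The next lemma is the usual absoluteness argument for $Q$-structures. We give the proof in the form that we need.

\begin{lem}\label{lem:absolute}
Let $M$ be a countable transitive model of a sufficiently large finite fragment of ZFC that satisfies ``there is no inner model with a Woodin cardinal.'' Let $(W,P,\mu)\in M$ be a phalanx of small passive premice such that:
\begin{itemize}
\item $W$ satisfies $\mathrm{ZFC}^-$, has a largest cardinal, and has no Woodin cardinals;
\item $P$ is sound and $\rho_\omega(P)=\mu$.
\end{itemize}
If $(W,P,\mu)$ is $\omega_1$-iterable in $V$, then it is iterable in $M$.
\end{lem}

\begin{proof}
Let $\Sigma$ be an $\omega_1$-iteration strategy in $V$. Let $\cT\in M$ be a tree of limit length played according to $\Sigma$, and put $b=\Sigma(\cT)$ and $\delta=\delta(\cT)$. It suffices to show that $b$ belongs to $M$ and is definable there from $\cT$, uniformly in $\cT$.

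The $Q$-structure $Q(b,\cT)$ exists. Indeed, if $b$ is above $W$ and does not drop, then $\delta\in\cM^\cT_b$ and $\delta$ is not Woodin there. Otherwise $b$ drops in model or degree, and $\cM^\cT_b$ projects below $\delta$. (Every branch above $P$ drops in this sense, because its critical points are at least $\rho_\omega(P)$.)

By smallness, $Q(b,\cT)$ has no extenders beyond those of the common part model $\cM(\cT)$. It is therefore the least level $Q$ of $L[\cM(\cT)]$ above $\cM(\cT)$, possibly $\cM(\cT)$ itself, that projects below $\delta$ or defines a failure of Woodinness of $\delta$. In $M$, the model $L[\cM(\cT)]$ has no Woodin cardinal, so $Q\in M$.

By the branch uniqueness theorem \cite[\S6]{Outline}, $b$ is the only cofinal branch $c$ such that $Q$ is an initial segment of the well-founded part of $\cM^\cT_c$. Let $h$ be $M$-generic for a collapse that makes $\cT$ and $Q$ countable. The existence of such a branch $c$ is a $\Sigma^1_1$ statement about codes for $\cT$ and $Q$, so it holds in $M[h]$. By uniqueness $b\in M[h]$. This is true for every such $h$, so $b\in M$. The description of $b$ in terms of $Q$ is the required definition.
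\end{proof}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

Assume that there is no inner model with a Woodin cardinal. Let $\langle\mu_n:n<\omega\rangle$ be an increasing sequence of infinite cardinals with supremum $\mu$. Define
\[
\Gamma=\{\gamma\in(\mu,\mu^+):K|\gamma\text{ is passive and }\rho_\omega(K|\gamma)=\mu\}.
\]
Levels projecting to $\mu$ occur cofinally below $(\mu^+)^K$, and the successor of such a level is passive and also projects to $\mu$. So $|\Gamma|=\mu^+$ by Theorem \ref{thm:K}\eqref{k:cov}. By soundness, for each $\gamma\in\Gamma$ we may choose $q_\gamma\in K|\gamma$ such that every element of $K|\gamma$ is definable in $K|\gamma$ from $q_\gamma$ and ordinals less than $\mu$.

Let $\cL$ be the language of premice with additional constants $\dot q$ and $\dot\xi$ for $\xi\le\mu$. Let $\cL_n$ be the set of $\cL$-sentences in which $\dot\xi$ occurs only if $\xi<\mu_n$ or $\xi=\mu$. For $\gamma\in\Gamma$, let $t_\gamma$ be the complete $\cL$-theory of
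\[
(K|\gamma;\,q_\gamma,(\xi)_{\xi\le\mu}).
\]
Every element of this structure is definable, so $t_\gamma$ determines $\gamma$.

Each set $t_\gamma\cap\cL_n$ belongs to $K$, and $K$ satisfies GCH. Therefore $D_n=\{t_\gamma\cap\cL_n:\gamma\in\Gamma\}$ has cardinality at most $\mu$. Give $D_n$ the discrete topology and define
\[
A=\bigl\{\langle t_\gamma\cap\cL_n:n<\omega\rangle:\gamma\in\Gamma\bigr\}\subset\prod_{n<\omega}D_n.
\]
Then $|A|=\mu^+$ and $A$ embeds into $\mu^\omega$. Discrete subspaces of $\mu^\omega$ have cardinality at most $\mu$, so $A$ is not $\sigma$-discrete. By Proposition \ref{prop:line}, both parts of Theorem \ref{thm:examples} follow from the next result.

\begin{prop}\label{prop:um}
The space $A$ is universally meager.
\end{prop}

\begin{proof}
Suppose that $Z$ is a nonempty Baire space and that $f:Z\to A$ is continuous and not constant on any nonempty open set. Let $\PP$ be the poset of nonempty open subsets of $Z$, and take $W$ as in Theorem \ref{thm:K}\eqref{k:ind} for $\mu$ and $\PP$.

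For each $n$, the open sets $O_{n,d}=\{z:f(z)(n)=d\}$, for $d\in D_n$, partition $Z$. A generic filter thus contains $O_{n,d_n}$ for exactly one $d_n$. Let $\dot t$ be a name for $\bigcup_nd_n$. Since $f$ is nowhere constant, every condition has two extensions that decide some $\dot t\cap\cL_n$ differently. Hence
\begin{equation}\label{eq:new}
\Vdash_\PP\dot t\notin\check V.
\end{equation}

Choose $\theta$ so that $V_\theta$ contains all the objects defined so far and is $\Sigma_k$-elementary in $V$ for a sufficiently large $k$. By Lemma \ref{lem:hull}, there are a countable $N\prec V_\theta$ containing these objects and a point $z\in Z$ such that $\{p\in\PP\cap N:z\in p\}$ is $N$-generic. Let $\pi:\bar N\to N$ be the inverse of the transitive collapse, and let $g$ be the resulting $\bar N$-generic filter on $\pi^{-1}(\PP)$. Put
\[
\bar\mu=\pi^{-1}(\mu),\qquad\bar W=\pi^{-1}(W),\qquad\bar t=\pi^{-1}(\dot t)^g.
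\]
By \eqref{eq:new} we have $\bar t\in\bar N[g]\setminus\bar N$. We will reach a contradiction by showing that $\bar t\in\bar N$.

Let $\gamma\in\Gamma$ be such that $f(z)=\langle t_\gamma\cap\cL_n:n<\omega\rangle$. For each $n$, genericity gives $d\in N$ with $z\in O_{n,d}$. Thus
\begin{equation}\label{eq:pieces}
t_\gamma\cap\cL_n\in N\text{ for all }n,\qquad\text{and}\qquad\bar t=\bigcup_{n<\omega}\pi^{-1}(t_\gamma\cap\cL_n).
\end{equation}

Let $H\prec K|\gamma$ consist of the elements definable from $q_\gamma$, $\mu$, and members of $N\cap\mu$. We claim that $H\cap\mu=N\cap\mu$. Suppose that $\zeta<\mu$ is defined by an $\cL$-formula $\varphi(v)$ whose constants have indices in $N$. For large $n$, the sentence ``$\dot\zeta$ is the unique $v$ such that $\varphi(v)$'' belongs to $t_\gamma\cap\cL_n$. So $\zeta$ is definable in $V_\theta$ from $\varphi$ and $t_\gamma\cap\cL_n$, and $\zeta\in N$ by \eqref{eq:pieces}. This proves the claim. Using the canonical enumeration of $K|\mu$ in order type $\mu$, we also get $H\cap K|\mu=N\cap K|\mu$.

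Let $\sigma:P\to K|\gamma$ be the inverse of the transitive collapse of $H$. By the claim,
\[
\sigma(\bar\mu)=\mu,\qquad P|\bar\mu=\bar W|\bar\mu,\qquad\sigma\res(P|\bar\mu)=\pi\res(\bar W|\bar\mu).
\]
Because $\sigma$ is fully elementary, $P$ is a small, passive, sound premouse with $\rho_\omega(P)=\bar\mu$. By \eqref{eq:pieces}, $\bar t$ is the complete theory of
\begin{equation}\label{eq:structure}
(P;\,\sigma^{-1}(q_\gamma),(\xi)_{\xi\le\bar\mu}).
\end{equation}
Every element of this structure is definable. So $P$ is the transitive collapse of the term model of $\bar t$, and therefore $P\in\bar N[g]$.

Since $K|\gamma$ is an initial segment of $W$ that projects to $\mu$, a tree on the phalanx $(W,K|\gamma,\mu)$ is simply a normal tree on $W$. Hence this phalanx is iterable. The elementary maps $\pi\res\bar W$ and $\sigma$ agree below $\bar\mu$, so the copying construction shows that $(\bar W,P,\bar\mu)$ is iterable in $V$.

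By Theorem \ref{thm:K}\eqref{k:abs} and elementarity, $\bar N[g]$ satisfies ``there is no inner model with a Woodin cardinal.'' Lemma \ref{lem:absolute} therefore shows that $(\bar W,P,\bar\mu)$ is iterable in $\bar N[g]$. By the choice of $W$ and elementarity, $P$ is an initial segment of $\bar W$. In particular $P\in\bar N$. Then the structure \eqref{eq:structure} belongs to $\bar N$, and so does its theory $\bar t$. This is the desired contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Theorem \ref{thm:examples} with $\mu=\aleph_\omega$, each of statements \ref{m:haydon}, \ref{m:compact}, and \ref{m:banach} implies that there is an inner model with a Woodin cardinal, even when restricted as in the last sentence of Theorem \ref{thm:main}. It remains to derive these statements from a Woodin cardinal.

Let $X$ be a topological space and let $\kappa$ be a regular cardinal such that $H_\kappa$ contains $X$ and its second power set. For $N\prec H_\kappa$, say that points $x,y\in X$, possibly equal, are \emph{$N$-alike} if the following holds for every family $\cU\in N$ of open subsets of $X$: either neither point belongs to $\bigcup\cU$, or some $U\in\cU\cap N$ contains both.

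The next lemma is a variant of the characterizations of fragmentability by Ribarska \cite{Rib} and of left-separation by Fleissner (see \cite{RagTod}).

\begin{lem}\label{lem:stationary}\leavevmode
\begin{enumerate}
\item\label{st:frag} If $X$ is not fragmentable, then for stationarily many countable $N\prec H_\kappa$ there are two distinct $N$-alike points.
\item\label{st:disc} If $X$ is metrizable and not $\sigma$-discrete, then for stationarily many countable $N\prec H_\kappa$ some $x\in X\setminus N$ is $N$-alike with itself.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a club of countable elementary substructures of $H_\kappa$, each containing $X$ and its topology and equipped with an enumeration. We construct partitions $\cP_n$ of $X$, each refining the one before, and models $N_{n,Y}\in C$ for $Y\in\cP_n$ that increase along branches. Start with $\cP_0=\{X\}$.

Given $Y\in\cP_n$, select a family $\cU\in N_{n,Y}$ of open sets. We use bookkeeping to ensure that along each branch, every family of open sets in any of the models is eventually selected. Well-order $\cU$ and split $Y$ into the nonempty sets among
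\[
(Y\cap U)\setminus\bigcup_{U'<U}U'\quad(U\in\cU)\qquad\text{and}\qquad Y\setminus\bigcup\cU.
\]
To the piece determined by $U$, attach a model in $C$ containing $N_{n,Y}\cup\{U\}$ as a subset. To the last piece attach $N_{n,Y}$.

Every nonempty subset of $X$ has a nonempty relatively open subset lying in a single piece of $\cP_n$. This follows by induction on $n$: intersect with the first member of $\cU$ that meets the set, if there is one. For $x\in X$, let $N_x\in C$ be the union of the models along the branch of $x$. If $x$ and $y$ have the same branch, then they are $N_x$-alike.

Suppose that distinct points always have distinct branches. For $x\ne y$ put $\rho(x,y)=2^{-n}$, where $n$ is least such that $\cP_n$ separates $x$ from $y$. Then $\rho$ is a metric that fragments $X$. This proves \eqref{st:frag}.

Suppose that $x\in N_x$ for every $x$. Let $X_{n,k}$ be the set of $x$ such that $x$ is the $k$th element of the model attached to its piece of $\cP_n$. These sets cover $X$. Each $X_{n,k}$ has at most one point in each piece of $\cP_n$, so it is scattered. Scattered metrizable spaces are $\sigma$-discrete (Stone \cite{Sto}). This proves \eqref{st:disc}.
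\end{proof}

Now let $\delta$ be a Woodin cardinal and let $\QQ$ be the countable stationary tower of height $\delta$. We use the following theorem of Woodin (see Larson \cite[\S2.7]{Lar}). A generic filter $G\subset\QQ$ yields an elementary embedding $j:V\to M$, where $M$ is transitive and closed under $\omega$-sequences in $V[G]$, and $j[\bigcup S]\in j(S)$ for every $S\in G$.

For $S\in\QQ$, let $\Delta_S$ be the space of decreasing $\omega$-sequences of conditions below $S$, with the topology inherited from a product of discrete spaces. For a finite decreasing sequence $s$, write $[s]$ for the set of its extensions in $\Delta_S$.

\begin{lem}\label{lem:tower}
Let $Y\subset\Delta_S$. Suppose that $S$ forces that $\langle j(p_n):n<\omega\rangle\in j(Y)$ whenever $\langle p_n:n<\omega\rangle\in V[G]$ is a decreasing sequence of members of $G$ below $S$. Then $Y$ is nonmeager in every nonempty open subset of $\Delta_S$. In particular, $Y$ is a dense Baire subspace.
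\end{lem}

\begin{proof}
Otherwise there are a nonempty finite decreasing sequence $s_0$ and dense open sets $O_n$ such that $Y\cap[s_0]\cap\bigcap_nO_n=\emptyset$. Let $T$ be the tree of all $\langle s_0,\dots,s_k\rangle$ such that each $s_{i+1}$ properly extends $s_i$ and $[s_{i+1}]\subset O_i$. No branch of $T$ has its union in $Y$.

Given a node $\langle s_0,\dots,s_k\rangle$, the last terms of the possible sequences $s_{k+1}$ are dense below the last term of $s_k$. So if $G$ is generic and contains the last term of $s_0$, then in $V[G]$ the tree $T$ has a branch $\langle s_k:k<\omega\rangle$ using only conditions in $G$. The sequence $\langle j(s_k):k<\omega\rangle$ belongs to $M$ and is a branch of $j(T)$ whose union is in $j(Y)$. This contradicts elementarity.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\delta$ be a Woodin cardinal and let $X$ be a space of cardinality less than $\delta$.
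\begin{enumerate}
\item\label{u:compact} If $X$ is compact Hausdorff and not fragmentable, then $X$ is not Stegall.
\item\label{u:metric} If $X$ is metrizable and not $\sigma$-discrete, then $X$ is not universally meager.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $X\in V_\delta$ and $\kappa<\delta$. Let $S\in\QQ$ be the stationary set given by the corresponding part of Lemma \ref{lem:stationary}. Below $S$ we have $j[H_\kappa]\in j(S)$, so there are names $\dot x$ and $\dot y$ for $j[H_\kappa]$-alike points of $j(X)$. In case \eqref{u:compact} they are forced to be distinct. In case \eqref{u:metric} they are forced to be equal and not in $j[X]$.

For $p\le S$, define
\[
\cU_p=\{U\subset X:U\text{ is open and }p\Vdash\dot x\notin j(U)\},\qquad F_p=X\setminus\bigcup\cU_p.
\]
The sets $F_p$ are closed, and $q\le p$ implies $F_q\subset F_p$. They have two further properties.
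\begin{enumerate}
\item[(a)] $p\Vdash\dot x,\dot y\in j(F_p)$. In particular, $F_p\ne\emptyset$.
\item[(b)] If an open set $U$ meets $F_p$, then $F_q\subset\overline U$ for some $q\le p$.
\end{enumerate}
For (a), note that $j(\cU_p)\in j[H_\kappa]$. If either point were in $j(\bigcup\cU_p)$, then both would be in $j(U)$ for some $U\in\cU_p$, which $p$ forces to be false. For (b), we have $U\notin\cU_p$, so some $q\le p$ forces $\dot x\in j(U)$. Then $X\setminus\overline U\in\cU_q$.

For $z=\langle p_n:n<\omega\rangle\in\Delta_S$, put $\Phi(z)=\bigcap_nF_{p_n}$.

In case \eqref{u:compact}, let $Z=\{z:|\Phi(z)|\ge2\}$. By (a) and Lemma \ref{lem:tower}, $Z$ is a dense Baire subspace of $\Delta_S$. By compactness, $\Phi\res Z$ is an usco map. By (b), the regularity of $X$, and the density of $Z$, it satisfies the criterion for minimality in Lemma \ref{lem:standard}\eqref{s:min}. It is nowhere single-valued, so $X$ is not Stegall.

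In case \eqref{u:metric}, fix a compatible metric. By (a) and Lemma \ref{lem:tower}, the set $\{z:\Phi(z)\ne\emptyset\}$ is nonmeager in every nonempty open subset of $\Delta_S$. By (b), the set of $z$ with $\diam F_{p_n}\to0$ is a dense $G_\delta$. The intersection $Z$ of these two sets is therefore a dense Baire subspace. On $Z$ we have $\Phi(z)=\{f(z)\}$ for a continuous function $f:Z\to X$.

No $F_p$ is a singleton, since otherwise $p$ would force $\dot x\in j[X]$ by (a). So by (b), every $p\le S$ has extensions $q$ and $q'$ with $F_q\cap F_{q'}=\emptyset$. Since $Z$ is dense, $f$ is not constant on any nonempty open subset of $Z$. Thus $X$ is not universally meager.
\end{proof}

A Woodin cardinal $\delta$ is a limit of measurable cardinals, so every non-measurable cardinal is less than $\delta$. Statements \ref{m:haydon} and \ref{m:compact} therefore follow from Proposition \ref{prop:upper}. For statement \ref{m:banach}, suppose that $|E|<\delta$ and $E^*$ is Stegall. The unit ball of $E^*$ is a Stegall compact space of cardinality less than $\delta$, so it is fragmentable. Then $E^*$ is fragmentable by Lemma \ref{lem:standard}\eqref{s:union}. Finally, Hausdorff spaces of weight at most $\aleph_{\omega+1}$ have non-measurable cardinality, so the restricted statements follow as well. Theorem \ref{thm:main} is now proved.

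\begin{question}\label{q:global}
Without any restriction on cardinality, are statements \ref{m:haydon}, \ref{m:compact}, and \ref{m:banach} of Theorem \ref{thm:main} equiconsistent with a proper class of Woodin cardinals?
\end{question}

A proper class of Woodin cardinals suffices by Proposition \ref{prop:upper}, and at least one Woodin cardinal is needed by Theorem \ref{thm:examples}.

\end{document}
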